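# Ten piles suffice: a short proof of the MMS guarantee for chores with arriving agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Wu proved that chores can be allocated online to $n$ arriving agents with additive costs so that the maximin-share ratio is $2+O(\sqrt{\log n/n})$, in expectation and with probability $1-1/n$. We give a half-page proof of a stronger statement: the ratio is at most $2$, except with probability $e^{-\Omega(n)}$. The algorithm shuffles the chores once and then fills bundles greedily. The analysis uses only convexity and Markov's inequality. We also give a short proof of their companion theorem that the optimal expected ratio for binary costs tends to $3/2$, with the same error terms.

## 1. Introduction

### The model

A finite set $M$ of chores and the number $n$ of agents are known in advance. Agents $1,\dots,n$ arrive in order. When agent $i$ arrives, she reveals a nonnegative additive cost function $c_i$ and irrevocably receives a set $X_i$ of unallocated chores. Every chore must be allocated by the end. The adversary is oblivious: all cost functions are fixed before the algorithm makes its random choices.

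The *maximin share* (MMS) of agent $i$ and the *ratio* of the allocation are

$$
\mu_i=\min_{(P_1,\dots,P_n)}\ \max_j c_i(P_j),
\qquad
\rho=\max\Big\{1,\ \max_i \frac{c_i(X_i)}{\mu_i}\Big\}.
$$

The minimum is over partitions of $M$ into $n$ possibly empty parts, and we read $0/0$ as $0$. Clearly

$$
\mu_i\ \ge\ \tau_i:=\max\Big\{\frac{c_i(M)}{n},\ \max_{e\in M}c_i(e)\Big\}.
$$

In particular, $\rho\le n$ always. We may freely add dummy chores that cost nothing to anyone.

### Previous results

Kulkarni, Mehta and Shahkar [4] introduced MMS allocation with arriving agents, for goods. For chores, Li, Lin, Miao and Wu [5] showed that no deterministic algorithm guarantees a ratio below $n$. The best known randomized results are the following two theorems of Li, Wang and Wu [6]. I know of no other proof of either.

* **Additive costs** [6, Theorem 4.1]. Some online algorithm achieves ratio $2+(4+o(1))\sqrt{\log n/n}$, both in expectation and with probability at least $1-1/n$.
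* **Binary costs** [6, Theorems 3.2 and 3.6]. If all $c_i(e)\in\{0,1\}$, the optimal expected ratio lies between $3/2-O(n^{-1/2})$ and $3/2+O(n^{-1/5})$.

They also show that no ratio below $2$ can hold with high probability, and they attain ratio $2$ with high probability for binary costs [6, Theorems 3.14 and 3.15].

### What is new

**Theorem 1.** *There is a randomized online algorithm such that, for every $n$ and all additive costs,*

$$
\Pr[\rho>2]\le 15\,e^{-n/500}
\qquad\text{and}\qquad
\mathbb E[\rho]\le 2+15\,n\,e^{-n/500}.
$$

This implies [6, Theorem 4.1] in full. Indeed, $15ne^{-n/500}=o(\sqrt{\log n/n})$, and $15e^{-n/500}\le 1/n$ for $n\ge 6000$. The finitely many smaller $n$ are absorbed by the $o(1)$ term, because $\rho\le n$. Theorem 1 also attains the optimal high-probability ratio $2$ exactly, which was known only for binary costs.

The proof in [6] takes eight lemmas. It uses a dependent rounding procedure, a product-moment invariant for the unallocated chores, and a schedule defined by a nonlinear backward recurrence. There, each agent receives a fractional share of cost about $\mu_i$ plus a rounding error of up to $\mu_i$. This leaves no slack, so the remaining load must be controlled precisely all the way to the last agent.

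Two observations remove all of this machinery.

1. **Give the overflow to other agents.** An agent draws chores until their cost exceeds two shares, and sets the last one aside. Any later agent can take two set-aside chores. Thus three agents dispose of more than four shares, which leaves a slack of $4/3$.
2. **Look at only a tenth of a shuffled list.** Within one tenth, conditioning on the earlier entries raises the expected cost of the next entry by a factor of at most $10/9$. The slack pays for this, so the set of unallocated chores never has to be tracked.

To cover both headline theorems of [6] on chores, we also reprove the binary one.

**Theorem 2** (Li, Wang and Wu). *For binary costs, some randomized online algorithm has $\mathbb E[\rho]\le \frac32+O(n^{-1/5})$. Every randomized online algorithm has a binary instance with $\mathbb E[\rho]\ge\frac32-\frac{1+o(1)}{\sqrt{\pi n}}$.*

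For Theorem 2 we keep the algorithm and outline of [6]. What is new is the proof of the central tail bound. One use of Maclaurin's inequality per round replaces their backward induction, their two convex-order comparisons, and their separate analysis of the final cleanup [6, Lemmas 3.10, 3.12, 3.13 and Corollary 3.11].

No result of [6] is assumed below. We do not treat its separate numerical bounds for fixed $n$ (such as $1.755$ and $2.594$) or its supplement on goods. Our constants are not optimized, and the bounds of [6] are better for small $n$.

## 2. Additive costs: proof of Theorem 1

When agent $i$ arrives, divide her costs by $\tau_i$. Then

$$
c_i(e)\le 1\ \text{ for all } e,\qquad c_i(M)\le n,
$$

and it suffices to give every agent cost at most $2$. Add dummy chores so that $|M|=10w$ for an integer $w\ge1$, and put $r=\lfloor n/15\rfloor$.

> **Algorithm A.**
>
> 1. Shuffle the chores uniformly and cut the list into ten piles of $w$ chores. Divide the first $10r$ agents into ten teams of $r$ consecutive agents, one team per pile.
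> 2. An arriving team member draws chores from the top of her team's pile until their total cost to her exceeds $2$ or the pile is empty. If the total exceeds $2$, she sets the last chore aside, unallocated. She keeps the others.
> 3. Each later agent takes two set-aside chores, or as many as remain. Agent $n$ also takes anything left in the piles.

Step 2 is the classical moving-knife or bag-filling rule (cf. [1]). Packing overflow items separately is a standard device in bin packing.

**Proof of Theorem 1.** At most $10r$ chores are set aside, and there are $n-10r\ge 5r$ later agents to take them. So if the teams empty all ten piles, every agent has cost at most $2$.

Fix one pile, with chores $e_1,\dots,e_w$ from the top. Let $Y_t\in[0,1]$ be the cost of $e_t$ to the team member who draws it, with $Y_t=0$ if none does. Put $S=Y_1+\dots+Y_w$. If the team fails to empty the pile, then each of its $r$ members drew cost more than $2$, so

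$$
S\ \ge\ 2r\ \ge\ \frac{2n}{15}-2 .
$$

Condition on $e_1,\dots,e_{t-1}$, and on nothing from the other piles. The cost functions are fixed and the team looks only at its own pile. Hence these chores determine $Y_1,\dots,Y_{t-1}$, and they determine which member, if any, draws $e_t$. The chore $e_t$ is uniform among the other $10w-t+1>9w$ chores of $M$, whose total cost to that member is at most $n$. Therefore

$$
\mathbb E[Y_t\mid e_1,\dots,e_{t-1}]\le\frac{n}{9w}.
$$

We finish with the usual Chernoff calculation. By convexity, $1.2^{\,y}\le 1+y/5$ for $y\in[0,1]$. Conditioning successively gives

$$
\mathbb E\big[1.2^{\,S}\big]\le\Big(1+\frac{n}{45w}\Big)^{w}\le e^{n/45}.
$$

By Markov's inequality and $\ln 1.2>0.182$, the team fails to empty its pile with probability at most

$$
e^{n/45}\cdot 1.2^{\,2-2n/15}
=1.44\,\exp\Big(-\frac{(6\ln 1.2-1)\,n}{45}\Big)
\le 1.44\,e^{-n/500}.
$$

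A union bound over the ten piles gives $\Pr[\rho>2]\le 15e^{-n/500}$. The bound on $\mathbb E[\rho]$ follows because $\rho\le n$. ∎

## 3. Binary costs: proof of Theorem 2

We use two classical facts. The second is also used in [6].

* **Maclaurin's inequality** [2, Theorem 52]. Let $(x_e)_{e\in C}$ be nonnegative reals with mean $\bar x$, and let $A$ be a uniformly random $a$-element subset of $C$. Then $\mathbb E\prod_{e\in A}x_e\le\bar x^{\,a}$.
* **An integer mean is a median** (Jogdeo and Samuels [3]). If $K$ is a sum of independent Bernoulli variables and $\mathbb E K$ is an integer, then $\Pr[K<\mathbb E K]\le 1/2$.

### 3.1 The algorithm

Add dummy chores so that $|M|>n$. Let $B_i$ be the set of chores that cost $1$ to agent $i$, so that $\mu_i=\lceil |B_i|/n\rceil$. Put $C_0=M$ and $C_i=B_1\cap\dots\cap B_i$. Let $h\in\{0,\dots,n\}$ be the largest index with $|C_h|>n$.

The number $h$ is not random, and whether $i\le h$ is known when agent $i$ arrives. For $1\le i\le h$ we have $\mu_i\ge2$ and $|C_i|\le n\mu_i$.

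> **Algorithm B** (essentially that of [6]). Let $L=\lfloor n^{2/5}\rfloor$, and choose $T$ uniformly from $\{1,\dots,L\}$. Put $q_i=\mu_i$ for $i\le T$, and $q_i=\lfloor 3\mu_i/2\rfloor$ for $i>T$.
>
> 1. Each agent $i\le h$ takes all remaining chores that cost her nothing. She then *draws* $q_i$ remaining chores, one at a time and uniformly at random, stopping early if none remain.
> 2. If $h<n$, agent $h+1$ takes all remaining chores that cost her nothing, and the rest are split as evenly as possible among agents $h+1,\dots,n$. If $h=n$, agent $n$ takes whatever remains.

If $h<n$, fix a set $D$ with $C_{h+1}\subseteq D\subseteq C_h$ and $|D|=n$. If $h=n$, put $D=C_n$. Let $H$ be the number of chores of $D$ drawn in step 1, and define the bad event

$$
F=\Big\{H<\frac hn\,|D|\Big\}.
$$

If $h<n$, then $F=\{H<h\}$, and step 2 splits at most $n-H$ chores among $n-h$ agents. If $h=n$, then outside $F$ nothing remains for step 2. This gives two facts.

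* **(i)** Outside $F$, we have $\rho=1$ if $T\ge h$, and $\rho\le3/2$ if $T<h$.
* **(ii)** If $h\le n/2$, then $\rho\le2$ always.

### 3.2 The probability of the bad event

In the next two lemmas, the value of $T$ is fixed.

**Lemma 3.** *If $T<h$, then $\Pr[F]\le\exp\big(-(h-T)^2/(36h)\big)$.*

*Proof.* Put $v=(h-T)/(6h)\le 1/6$. Suppose that $C'\subseteq C$ and $|C'|\ge n$, and let $A$ be a uniformly random $a$-element subset of $C$. Apply Maclaurin's inequality with $x_e=1-vn/|C'|$ on $C'$ and $x_e=1$ elsewhere. This gives

$$
\mathbb E\Big[\Big(1-\frac{vn}{|C'|}\Big)^{|A\cap C'|}\Big]\le\Big(1-\frac{vn}{|C|}\Big)^{a}.
\tag{1}
$$

For $0\le i\le h$, let $A_i$ be the set of chores of $C_i$ drawn by agents $1,\dots,i$. The chores remaining at that point are exactly $C_i\setminus A_i$. These agents treat all chores of $C_i$ alike, so $A_i$, given its size, is a uniformly random subset of $C_i$. Define

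$$
Z_i=\Big(1-\frac{vn}{|C_i|}\Big)^{|A_i|}\,\mathbf 1\{A_i\ne C_i\},
\qquad\text{so that } Z_0=1 .
$$

If $A_i\neq C_i$, the chores have not run out. In that case $A_{i-1}\ne C_{i-1}$ and $|A_i|=|A_{i-1}\cap C_i|+q_i$. Conditioning on $|A_{i-1}|$ and applying (1), we get

$$
\mathbb E Z_i\le\Big(1-\frac{vn}{|C_i|}\Big)^{q_i}\,\mathbb E Z_{i-1}\le e^{-vq_i/\mu_i}\,\mathbb E Z_{i-1}.
$$

For every integer $\mu\ge2$ we have $\lfloor3\mu/2\rfloor\ge4\mu/3$. Hence $\mathbb E Z_h\le e^{-vh-v(h-T)/3}$.

Now put $x=vn/|D|\le v$. On $F$ we have $A_h\ne C_h$ and $xH<vh$. Since $1-x\ge e^{-x-x^2}$ for $0\le x\le1/2$, it follows that $(1-x)^H\ge e^{-(1+v)vh}$ on $F$. Applying (1) once more, to $D\subseteq C_h$, gives

$$
e^{-(1+v)vh}\Pr[F]\ \le\ \mathbb E\big[(1-x)^H\,\mathbf 1\{A_h\neq C_h\}\big]\ \le\ \mathbb E Z_h .
$$

Thus $\Pr[F]\le \exp\big(v^2h-v(h-T)/3\big)=\exp\big(-(h-T)^2/(36h)\big)$. ∎

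The next lemma is a variant of the median argument in [6, Lemma 3.9].

**Lemma 4.** *If $h\le T$ and $h<n$, then $\Pr[F]\le\frac12+\frac{h^2}{n}$.*

*Proof.* Each agent $i\le h$ has $\mu_i$ scheduled draws. Attach to each an independent uniform variable $U\in(0,1]$. Carry out the draw by listing the $k$ remaining chores, those of $D$ first, and taking the one in position $\lceil Uk\rceil$. Call a scheduled draw of agent $i$ *good* if $U\le(n-h)/(n\mu_i)$.

On $F$, more than $n-h$ chores of $D$ remain throughout step 1, so every scheduled draw takes place. Since $k\le n\mu_i$, every good draw then takes a chore of $D$. Thus on $F$ there are fewer than $h$ good draws.

Let $K$ count the scheduled draws with $U\le1/\mu_i$, where $i$ is the drawing agent. This is a sum of independent Bernoulli variables with mean $h$, so $\Pr[K<h]\le1/2$. The expected number of draws that are counted by $K$ but are not good is $h^2/n$. A union bound finishes the proof. ∎

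### 3.3 The upper bound

Assume $n\ge16$, so that $L\le n/4$.

Suppose first that $h>n/2$. Then $h-T\ge h/2$ for every value of $T$, and Lemma 3 gives $\Pr[F]\le e^{-n/288}$. By (i) and $\rho\le n$, we get $\mathbb E[\rho]\le\frac32+ne^{-n/288}$.

Now suppose that $h\le n/2$, so that $\rho\le2$ by (ii). If $T\ge h$, then (i) and Lemma 4 give

$$
\mathbb E[\rho\mid T]\le1+\Pr[F\mid T]\le\frac32+\frac{L^2}{n}.
$$

If $T=h-d$ with $d\ge1$, then $h\le2\max\{L,d\}$. So (i) and Lemma 3 give

$$
\mathbb E[\rho\mid T]\le\frac32+e^{-d^2/(72L)}+e^{-d/72}.
$$

Each value of $d$ has probability at most $1/L$. Hence

$$
\mathbb E[\rho]\le\frac32+\frac{L^2}{n}+\frac1L\sum_{d\ge1}\Big(e^{-d^2/(72L)}+e^{-d/72}\Big).
$$

The sum is $O(\sqrt L)$. Both $L^2/n$ and $L^{-1/2}$ are $O(n^{-1/5})$, which proves the upper bound.

### 3.4 The lower bound

This argument is from [6, Theorem 3.2] and is included for completeness.

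Let $|M|=2n$ and $t=\lfloor n/2\rfloor$, and let $C$ be a uniformly random $n$-element subset of $M$. The first $t$ agents have $B_i=M$ and $\mu_i=2$. The others have $B_i=C$ and $\mu_i=1$.

Fix the algorithm's random choices. The first $t$ bundles then do not depend on $C$. If one of them has at least three chores, then $\rho\ge3/2$.

Otherwise they all lie in a fixed set $W$ of $2t$ chores. Whenever $|C\cap W|<t$, the last $n-t$ agents share more than $n-t$ chores of $C$, so $\rho\ge2$. Replacing $C$ by its complement shows that $|C\cap W|$ is symmetric about $t$, and it equals $t$ with probability $\binom nt^2/\binom{2n}{2t}$.

In both cases, therefore,

$$
\mathbb E_C[\rho]\ \ge\ \frac32-\frac12\cdot\frac{\binom nt^2}{\binom{2n}{2t}}
=\frac32-\frac{1+o(1)}{\sqrt{\pi n}},
$$

by Stirling's formula. Averaging over the algorithm's random choices shows that some fixed $C$ satisfies the same bound. This completes the proof of Theorem 2. ∎
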